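\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=1in,right=1in,top=1.1in,bottom=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Indi}[1]{\mathbf{1}_{\{#1\}}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Additive functionals of the fractional Brownian motion]{A short proof of the limit theorems for additive functionals of the fractional Brownian motion}
\author{Claude}
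\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a fractional Brownian motion with Hurst parameter $H$. Jaramillo, Nourdin, Nualart and Peccati proved that, for $H\ge 1/3$, the process
\[
\left\{\int_0^t f(n^H(B_s-\lambda))\,ds\ ;\ t\ge0\right\},
\]
centered by a multiple of the local time and rescaled, converges to an independent Brownian motion evaluated at the local time of $B$. We give a short proof that treats $H>1/3$ and the critical value $H=1/3$ together. Each Fourier mode of the occupation measure is written as a martingale plus a bounded term. The limit of the quadratic variation then follows from the ergodic theorem and one elementary Gaussian estimate. The argument gives functional convergence, jointly with $B$, for every integrable vector-valued $f$ with a finite first moment. The case $H<1/3$ is also covered.
\end{abstract}

\maketitle

\section{Introduction}

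\subsection{Overview}
Consider a fractional Brownian motion $B=\{B_t\,;\,t\ge0\}$ with Hurst parameter $H\in(0,1)$, a level $\lambda\in\R$ and an integrable function $f$. If $L_t(x)$ denotes the local time of $B$, the occupation formula gives
\begin{equation}\label{eq:first}
n^H\int_0^t f(n^H(B_s-\lambda))\,ds=\int_\R f(x)L_t(\lambda+n^{-H}x)\,dx\ \underset{n\to\infty}{\longrightarrow}\ L_t(\lambda)\int_\R f(x)\,dx .
\end{equation}
This note is about the size and the asymptotic law of the error in \eqref{eq:first}.

The answer was found in several stages. (i) Papanicolaou, Stroock and Varadhan \cite{PSV} treated the Brownian motion by a martingale argument. (ii) Hu, Nualart and Xu \cite{HNX} and Nualart and Xu \cite{NX} used the method of moments for $H>\frac13$, $\lambda=0$ and $\int f=0$. (iii) Jaramillo, Nourdin, Nualart and Peccati \cite{JNNP} covered all $H$ and $\lambda$, with no condition on $\int f$. The error is asymptotically mixed Gaussian if $H\ge\frac13$, with a logarithmic correction at $H=\frac13$, and it is governed by the derivative of the local time if $H<\frac13$. (iv) Hong, Liu and Xu \cite{HLX} extended these results to a class of multidimensional self-similar Gaussian processes, and obtained functional convergence, for real-valued and square integrable $f$.

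Both proofs that reach the whole range $H\ge\frac13$ are long. The one in \cite{JNNP} applies the Clark--Ocone formula and studies the quadratic variation of the resulting martingale. This takes fine asymptotics for the Volterra kernel of $B$, decorrelation estimates, and a case analysis of conditional variances at four times. The one in \cite{HLX} computes moments of all orders. It uses local nondeterminism at arbitrarily many times and a chaining argument, with separate estimates in the critical case.

We keep the martingale strategy of \cite{PSV,JNNP}, but apply it to one Fourier mode
\[
I_t(\xi):=\int_0^t e^{\ii\xi B_s}\,ds
\]
at a time. The moving average representation of $B$ and It\^o's formula give
\begin{equation}\label{eq:mode}
I_t(\xi)=U_0(\xi)-U_t(\xi)+|\xi|^{-\frac1{2H}}\int_0^tV_r(\xi)\,dW_r ,
\end{equation}
where $W$ is a Brownian motion, $|U_r(\xi)|\le C|\xi|^{-1/H}$ and $|V_r(\xi)|\le C$. The proof rests on two properties of $V$. First, $e^{-\ii\xi B_r}V_r(\xi)$ is, in law, a fixed stationary ergodic process run at speed $|\xi|^{1/H}$. The ergodic theorem therefore replaces the kernel asymptotics and the decorrelation estimates (Lemma \ref{lem:ergodic}). Second, the mixed moments of the variables $V_r(\xi)$, up to order four, obey the same Gaussian bound as those of $e^{\ii\xi B_r}$, up to constants that do not depend on the frequencies (Lemma \ref{lem:moment}). As a result, $f$ enters the estimates only through an $L^2$ norm, and nondeterminism is needed only at two times. The cases $H>\frac13$ and $H=\frac13$ differ only in the evaluation of one deterministic integral (Lemma \ref{lem:multiplier}).

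Several ingredients are borrowed. Identity \eqref{eq:mode} is a martingale--coboundary decomposition in the manner of Gordin \cite{Go}. Conditioning $I_t(\xi)$ on the past of $W$ is how Catellier and Gubinelli \cite{CG} bound this integral; see also the It\^o--Tanaka trick of \cite{CDR}. From \cite{JNNP} we take the reduction to conditions (A1) and (A2) below and the cutoff of the quadratic variation in the total frequency. The variance comparison in Lemma \ref{lem:moment} is a variant of a step in the proof of \cite[Lemma 5.7]{JNNP}.

\subsection{Main results}
We normalize $B$ by $B_0=0$ and $\E[(B_t-B_s)^2]=|t-s|^{2H}$. Let $\Xi_1$ be the space of Borel functions $f:\R\to\R$ with $\int_\R|f(x)|(1+|x|)\,dx<\infty$. For $f\in\Xi_1$, put
\[
\varphi_f(\xi):=\int_\R f(x)(e^{-\ii\xi x}-1)\,dx,\qquad \mu_f:=\int_\R xf(x)\,dx .
\]
Then $\varphi_f(-\xi)=\overline{\varphi_f(\xi)}$, and
\begin{equation}\label{eq:phi}
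|\varphi_f(\xi)|\le C(1\wedge|\xi|),\qquad \varphi_f(\xi)=-\ii\mu_f\xi+o(\xi)\quad\text{as }\xi\to0 .
\end{equation}
Set $\gamma_H:=\int_\R e^{-\frac12|u|^{2H}}du$. For $f,g\in\Xi_1$, define
\begin{equation}\label{eq:A}
\Ac_H[f,g]:=
\begin{cases}
\displaystyle\frac{\gamma_H}{2\pi}\int_\R\varphi_f(\xi)\overline{\varphi_g(\xi)}\,|\xi|^{-\frac1H}\,d\xi&\text{if }\frac13<H<1,\\[3mm]
\sqrt{2/\pi}\ \mu_f\,\mu_g&\text{if }H=\frac13 .
\end{cases}
\end{equation}
The integral converges absolutely by \eqref{eq:phi}, and $\Ac_H$ is a real, symmetric, nonnegative bilinear form. For $n\ge2$, let $\ell_{n,H}:=1$ if $H>\frac13$ and $\ell_{n,H}:=(\log n)^{-1/2}$ if $H=\frac13$.

\begin{Theorem}\label{thm:main}
Let $\frac13\le H<1$, $\lambda\in\R$ and $f=(f_1,\dots,f_d)$ with $f_i\in\Xi_1$. Put $\Cc_H[f]:=(\Ac_H[f_i,f_j])_{1\le i,j\le d}$ and
\[
Z^{(n)}_t:=n^{\frac{H+1}2}\ell_{n,H}\left(\int_0^tf(n^H(B_s-\lambda))\,ds-n^{-H}L_t(\lambda)\int_\R f(x)\,dx\right).
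\]
Then, as $n\to\infty$,
\[
\big\{(B_t,Z^{(n)}_t)\ ;\ t\ge0\big\}\ \stackrel{Law}{\longrightarrow}\ \big\{\big(B_t,\sqrt{\Cc_H[f]}\;\wt W_{L_t(\lambda)}\big)\ ;\ t\ge0\big\}
\]
in $C(\R_+;\R^{1+d})$, where $\wt W$ is a $d$-dimensional Brownian motion independent of $B$.
\end{Theorem}

For $H<\frac13$, we write $L'_t(\lambda)$ for the derivative of the local time with respect to the level, defined in Section \ref{ss:lt}.

\begin{Theorem}\label{thm:main2}
Let $0<H<\frac13$, $\lambda\in\R$, $t>0$ and $f\in\Xi_1$. Then, as $n\to\infty$,
\[
n^H\left(n^H\int_0^tf(n^H(B_s-\lambda))\,ds-L_t(\lambda)\int_\R f(x)\,dx\right)\ \stackrel{L^2(\Omega)}{\longrightarrow}\ \mu_f\,L'_t(\lambda).
\]
\end{Theorem}

\begin{Remark}
Theorem \ref{thm:main} contains \cite[Theorem 1.3]{JNNP}, which gives convergence of the finite-dimensional distributions and asks for a second moment of $f$ when $H=\frac13$. Theorem \ref{thm:main2} contains \cite[Theorem 1.4]{JNNP}, which asks for a moment of order larger than one. In \cite{JNNP} the covariance is written as a multiple integral. We recover that form in Lemma \ref{lem:constants}, up to misprints in the prefactors which are listed in Remark \ref{rem:misprints}. The values \eqref{eq:A} agree with \cite[Theorems 1.1 and 1.2]{HLX}.
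\end{Remark}

Section \ref{sec:prelim} collects the tools and establishes \eqref{eq:mode}. Theorems \ref{thm:main} and \ref{thm:main2} are proved in Sections \ref{sec:main} and \ref{sec:main2}. Section \ref{sec:lemmas} contains the three lemmas announced above and the comparison of the constants. Throughout, $C$ is a constant that may depend on $H$, $f$ and the time horizon, but not on $n$ or on any frequency variable.

\section{Preliminaries}\label{sec:prelim}

\subsection{The moving average representation}
Our statements depend only on the law of $B$. We may thus use the representation of Mandelbrot and Van Ness \cite{MVN},
\[
B_t=\int_\R\big(k(t-a)-k(-a)\big)\,dW_a,\qquad k(u):=c_Hu^{H-\frac12}\Indi{u>0},
\]
where $W$ is a two-sided Brownian motion and $c_H^2=\frac{2H\,\Gamma(3/2-H)}{\Gamma(H+1/2)\Gamma(2-2H)}$. Let $\{\Fc_r\}$ be the augmented filtration generated by the increments of $W$ on $(-\infty,r]$. For $r,u\ge0$,
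\begin{equation}\label{eq:split}
B_{r+u}=B_r+Y_r(u)+\int_r^{r+u}k(r+u-a)\,dW_a,
\end{equation}
where
\[
Y_r(u):=\int_{-\infty}^r\big(k(r+u-a)-k(r-a)\big)\,dW_a .
\]
The variables $B_r$ and $Y_r(u)$ are $\Fc_r$-measurable. The last term of \eqref{eq:split} is independent of $\Fc_r$ and has variance $\kappa u^{2H}$, with $\kappa:=c_H^2/(2H)$. Hence
\begin{equation}\label{eq:varY}
0<\kappa\le1,\qquad \Var[Y_r(u)]=(1-\kappa)u^{2H}.
\end{equation}
By Kolmogorov's criterion we may take $Y$ continuous in $(r,u)$. Since $Y_r(\cdot)$ is a fixed functional of $W_{r+\cdot}-W_r$, the process $r\mapsto Y_r(\cdot)$ is stationary and ergodic. Brownian scaling gives, for every $c>0$,
\begin{equation}\label{eq:scaleY}
\{Y_{cr}(cu)\ ;\ r,u\ge0\}\overset{\rm law}{=}\{c^HY_r(u)\ ;\ r,u\ge0\}.
\end{equation}

\subsection{Local times}\label{ss:lt}
The occupation measure of $B$ on $[0,t]$ has a density $L_t(x)$ which is jointly continuous in $(t,x)$; see \cite{Be,GH}. Let $p_\ep$ be the centered Gaussian density of variance $\ep$. By Fourier inversion,
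\begin{equation}\label{eq:Leps}
L_{t,\ep}(x):=(L_t*p_\ep)(x)=\int_0^tp_\ep(B_s-x)\,ds=\frac1{2\pi}\int_\R e^{-\frac12\ep\xi^2-\ii\xi x}I_t(\xi)\,d\xi .
\end{equation}
On $[0,T]\times\R$ the function $L$ is continuous with compact support. So, almost surely, $L_{t,\ep}(x)\to L_t(x)$ uniformly on this set as $\ep\to0$. For $H<\frac13$, $L_t'(\lambda)$ is the limit of $\partial_\lambda L_{t,\ep}(\lambda)$ in $L^2(\Omega)$, whose existence is checked in Section \ref{sec:main2}. Formally $L'_t(\lambda)=-\int_0^t\delta_0'(B_s-\lambda)\,ds$; the minus sign is missing from the corresponding formula in \cite{JNNP}.

We now define the processes in \eqref{eq:mode}. For $\xi\ne0$ and $r,u\ge0$, let
\[
\Ec_r(\xi,u):=\exp\Big(\ii\xi\big(B_r+Y_r(u)\big)-\frac\kappa2\xi^2u^{2H}\Big),
\]
which equals $\E[e^{\ii\xi B_{r+u}}\,|\,\Fc_r]$ by \eqref{eq:split}, and set
\begin{equation}\label{eq:UV}
U_r(\xi):=\int_0^\infty\Ec_r(\xi,u)\,du,\qquad V_r(\xi):=\ii\xi|\xi|^{\frac1{2H}}\int_0^\infty k(u)\,\Ec_r(\xi,u)\,du .
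\end{equation}
Both are adapted and continuous in $(r,\xi)$, and $V_r(-\xi)=\overline{V_r(\xi)}$. The substitution $u\to|\xi|^{-1/H}u$ gives the deterministic bounds
\begin{equation}\label{eq:bounds}
|U_r(\xi)|\le C|\xi|^{-\frac1H},\qquad |V_r(\xi)|\le C .
\end{equation}

\begin{Lemma}\label{lem:mode}
For all $\xi\neq0$ and $t\ge0$, identity \eqref{eq:mode} holds almost surely.
\end{Lemma}

\begin{proof}
Fix $s>0$. For $0\le r\le s$ we have $B_r+Y_r(s-r)=Y_0(s)+\int_0^rk(s-a)\,dW_a$ and $\kappa(s-r)^{2H}=\int_r^sk(s-a)^2da$. It\^o's formula, applied to $r\mapsto\Ec_r(\xi,s-r)$, yields
\[
\Ec_{t\wedge s}(\xi,(s-t)_+)-\Ec_0(\xi,s)=\ii\xi\int_0^{t\wedge s}k(s-r)\,\Ec_r(\xi,s-r)\,dW_r .
\]
By It\^o's isometry, the $L^2(\Omega)$ norm of the right-hand side is at most $\exp(-\frac\kappa2\xi^2(s-t)_+^{2H})$. This is integrable in $s$, so we may integrate over $s\in(0,\infty)$ and use the stochastic Fubini theorem. The left-hand side becomes $I_t(\xi)+U_t(\xi)-U_0(\xi)$, and the right-hand side becomes $|\xi|^{-\frac1{2H}}\int_0^tV_r(\xi)\,dW_r$.
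\end{proof}

\subsection{Local nondeterminism}
All our second moments will be bounded by the function
\[
D_t(\eta,\eta'):=\int_{[0,t]^2}\exp\Big(-\frac\kappa{32}\Var[\eta B_r-\eta'B_{r'}]\Big)\,dr\,dr' .
\]
The following computation is classical.

\begin{Lemma}\label{lem:D}
The function $D_t$ is integrable on $\R^2$, and $D_t(\eta,\eta)\le C|\eta|^{-1/H}$. If $H<\frac13$, then $|\eta\eta'|D_t(\eta,\eta')$ is integrable as well.
\end{Lemma}

\begin{proof}
The bound on the diagonal follows from $\Var[B_r-B_{r'}]=|r-r'|^{2H}$. For the other two claims we may assume, by symmetry, that $r'=r+u$ with $r,u>0$. Let $\rho$ be the correlation between $B_r$ and $B_{r+u}-B_r$. By \eqref{eq:split},
\[
(1-\rho^2)u^{2H}=\Var[B_{r+u}-B_r\,|\,B_r]\ge\kappa u^{2H}.
\]
Thus $1-|\rho|\ge\kappa/2$, and
\[
\Var[\eta B_r-\eta'B_{r+u}]\ge\frac\kappa2\big((\eta-\eta')^2r^{2H}+\eta'^2u^{2H}\big).
\]
Integrating the exponential in $(\eta,\eta')$ gives at most $Cr^{-H}u^{-H}$, which is integrable on $[0,t]^2$. With the weight $|\eta\eta'|\le|\eta-\eta'||\eta'|+\eta'^2$ we get at most $C(r^{-2H}u^{-2H}+r^{-H}u^{-3H})$, which is integrable when $H<\frac13$.
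\end{proof}

\subsection{Convergence of martingales}
We use the standard stable limit theorem for continuous martingales \cite[Theorem IX.7.3]{JS}; see also \cite{Ja}. It plays the role of the asymptotic Knight theorem in \cite{JNNP}. We state it for integrals against $W$, for which its hypothesis on martingales orthogonal to $W$ is automatic.

\begin{Proposition}\label{prop:clt}
Let $M^{(n)}_t=\int_0^tG^{(n)}_rdW_r$, where each $G^{(n)}$ is a bounded, continuous, adapted process with values in $\R^d$. Let $\Sigma$ be a symmetric nonnegative definite matrix and $A$ a continuous, nondecreasing, adapted process with $A_0=0$. Assume that, for all $t\geq 0$ and $\theta\in\R^d$,
\[
\langle\theta\cdot M^{(n)}\rangle_t\stackrel{\Pb}{\to}(\theta\cdot\Sigma\theta)A_t,\qquad\langle\theta\cdot M^{(n)},W\rangle_t\stackrel{\Pb}{\to}0 .
\]
Then $M^{(n)}$ converges stably in $C(\R_+;\R^d)$ to $\sqrt\Sigma\,\wt W_A$, where $\wt W$ is a $d$-dimensional Brownian motion independent of $W$. In particular, the convergence in law holds jointly with $B$.
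\end{Proposition}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Define
\begin{equation}\label{eq:wa}
w_n(\xi):=n^{\frac{1-H}2}\ell_{n,H}\,\varphi_f(n^{-H}\xi),\qquad a_n(\xi):=w_n(\xi)\,|\xi|^{-\frac1{2H}}\Indi{|\xi|\ge1},
\end{equation}
where $\varphi_f$ is taken componentwise. Each $w_n$ is bounded and $H<1$, so $a_n\in L^2(\R)$. By \eqref{eq:phi} and $H\ge\frac13$, for every $K>0$,
\begin{equation}\label{eq:low}
\sup_{|\xi|\le K}|w_n(\xi)|\le CKn^{\frac{1-3H}2}\ell_{n,H}\to0 .
\end{equation}

We first smooth the local time, so that all the integrals below converge absolutely. Express $Z^{(n)}$ through $L$ by the equality in \eqref{eq:first}, and replace $L_t$ by $L_{t,\ep}$. By \eqref{eq:Leps}, the result is
\begin{align}
Z^{(n,\ep)}_t&:=n^{\frac{1-H}2}\ell_{n,H}\int_\R f(x)\big(L_{t,\ep}(\lambda+n^{-H}x)-L_{t,\ep}(\lambda)\big)\,dx\notag\\
&\phantom{:}=\frac1{2\pi}\int_\R w_n(\xi)\,e^{-\frac12\ep\xi^2-\ii\xi\lambda}I_t(\xi)\,d\xi .\label{eq:Zeps}
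\end{align}
For fixed $n$, almost surely, $Z^{(n,\ep)}\to Z^{(n)}$ locally uniformly as $\ep\to0$. We can therefore choose $\ep_n>0$ so small that, with $b_n(\xi):=a_n(\xi)e^{-\frac12\ep_n\xi^2}$,
\[
\Pb\Big[\sup_{t\le n}\big|Z^{(n)}_t-Z^{(n,\ep_n)}_t\big|>\frac1n\Big]\le\frac1n\qquad\text{and}\qquad\|b_n-a_n\|_{L^2(\R)}\le\frac1n .
\]
It is enough to prove the theorem for $Z^{(n,\ep_n)}$. We compare this process with the martingale
\[
M^{(n)}_t:=\int_0^tG^{(n)}_r\,dW_r,\qquad G^{(n)}_r:=\frac1{2\pi}\int_\R b_n(\xi)\,e^{-\ii\xi\lambda}V_r(\xi)\,d\xi .
\]
The integrand $G^{(n)}$ is bounded and continuous because $b_n\in L^1(\R)$. It takes values in $\R^d$ because $b_n(-\xi)=\overline{b_n(\xi)}$.

We must show that $Z^{(n,\ep_n)}-M^{(n)}$ is negligible and that Proposition \ref{prop:clt} applies with $\Sigma=\Cc_H[f]$ and $A_t=L_t(\lambda)$. Once $\ep_n$ is chosen, all these processes are linear in $f$. Replacing $f$ by $\theta\cdot f$, we assume from now on that $d=1$, and write $\sigma^2:=\Ac_H[f,f]$. By \eqref{eq:low}, Lemma \ref{lem:multiplier} and $\|b_n-a_n\|_{L^2(\R)}\to0$, for all $K>0$ and $\eta\in\R$,
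\begin{equation}\label{eq:b}
\int_{-K}^K|b_n(\xi)|^2d\xi\to0,\qquad\frac{\gamma_H}{2\pi}\int_\R b_n(\xi+\eta)\overline{b_n(\xi)}\,d\xi\to\sigma^2 .
\end{equation}
Taking $\eta=0$ shows that $\{b_n\}$ is bounded in $L^2(\R)$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:CS}
\sup_{n,\eta}\int_\R|b_n(\xi+\eta)b_n(\xi)|\,d\xi<\infty,\qquad\delta_n:=\int_\R|b_n(\xi)|\,|\xi|^{-\frac1{2H}}d\xi\to0 .
\end{equation}
For the second claim, split the integral at $|\xi|=K$, use the first part of \eqref{eq:b}, and note that $|\xi|^{-\frac1{2H}}$ is square integrable on $\{|\xi|\ge1\}$.

Now insert \eqref{eq:mode} into \eqref{eq:Zeps} on the region $|\xi|\ge1$. By the stochastic Fubini theorem, the stochastic integrals add up to $M^{(n)}_t$. The other terms are controlled by $|I_t(\xi)|\le t$ and \eqref{eq:bounds}. Since both processes are continuous, we obtain, almost surely,
\[
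\sup_{t\le T}\big|Z^{(n,\ep_n)}_t-M^{(n)}_t\big|\le T\sup_{|\xi|\le1}|w_n(\xi)|+C\delta_n\to0 .
\]
The theorem is thus reduced to the following two properties, for each fixed $t>0$.

\medskip
\noindent\textbf{(A1)} $\ \langle M^{(n)}\rangle_t\stackrel{\Pb}{\to}\sigma^2L_t(\lambda)$.

\smallskip
\noindent\textbf{(A2)} $\ \langle M^{(n)},W\rangle_t\stackrel{\Pb}{\to}0$.

\subsection{Proof of (A1)}
Write $|G^{(n)}_r|^2$ as a double integral over the frequencies $\xi+\eta$ and $\xi$. This gives
\begin{equation}\label{eq:bracket}
\langle M^{(n)}\rangle_t=\frac1{2\pi}\int_\R e^{-\ii\eta\lambda}Q_n(\eta)\,d\eta,
\end{equation}
where
\begin{equation}\label{eq:QJ}
Q_n(\eta):=\frac1{2\pi}\int_\R b_n(\xi+\eta)\overline{b_n(\xi)}\,J_t(\xi,\eta)\,d\xi,\qquad J_t(\xi,\eta):=\int_0^tV_r(\xi+\eta)\overline{V_r(\xi)}\,dr .
\end{equation}
By \eqref{eq:bounds} and \eqref{eq:CS}, $|J_t|\le C$ and $|Q_n|\le C$. We compare \eqref{eq:bracket} with \eqref{eq:Leps}.

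\medskip
\noindent\textbf{Step I.} We claim that $Q_n(\eta)\to\sigma^2I_t(\eta)$ in $L^2(\Omega)$ for each $\eta$. In \eqref{eq:QJ}, write $J_t(\xi,\eta)$ as the sum of $\gamma_HI_t(\eta)$ and a bounded remainder. By \eqref{eq:b}, the contribution of the first term tends to $\sigma^2I_t(\eta)$, and that of the remainder on $\{|\xi|\le K\}$ tends to zero. So, by \eqref{eq:CS}, for every $K>|\eta|$,
\[
\limsup_{n\to\infty}\|Q_n(\eta)-\sigma^2I_t(\eta)\|_{L^2(\Omega)}\le C\sup_{|\xi|>K}\|J_t(\xi,\eta)-\gamma_HI_t(\eta)\|_{L^2(\Omega)} .
\]
The right-hand side tends to zero as $K\to\infty$, by Lemma \ref{lem:ergodic}.

\medskip
\noindent\textbf{Step II.} Apply Lemma \ref{lem:moment} to the product $V_r(\xi+\eta)V_r(-\xi)V_{r'}(-\xi'-\eta')V_{r'}(\xi')$. The variables $\xi$ and $\xi'$ cancel in the variance, which is that of $\eta B_r-\eta'B_{r'}$. Hence $|\E[J_t(\xi,\eta)\overline{J_t(\xi',\eta')}]|\le CD_t(\eta,\eta')$, and by \eqref{eq:CS},
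\begin{equation}\label{eq:dom}
\big|\E\big[Q_n(\eta)\overline{Q_n(\eta')}\big]\big|\le CD_t(\eta,\eta').
\end{equation}

\medskip
\noindent\textbf{Step III.} Fix $\ep>0$. By \eqref{eq:Leps} and \eqref{eq:bracket},
\begin{align*}
\langle M^{(n)}\rangle_t-\sigma^2L_{t,\ep}(\lambda)&=\frac1{2\pi}\int_\R e^{-\ii\eta\lambda}e^{-\frac12\ep\eta^2}\big(Q_n(\eta)-\sigma^2I_t(\eta)\big)\,d\eta\\
&\quad+\frac1{2\pi}\int_\R e^{-\ii\eta\lambda}\big(1-e^{-\frac12\ep\eta^2}\big)Q_n(\eta)\,d\eta .
\end{align*}
The first term tends to zero in $L^2(\Omega)$ as $n\to\infty$, by Step I and dominated convergence. By \eqref{eq:dom}, the second moment of the second term is at most
\[
C\int_{\R^2}\big(1-e^{-\frac12\ep\eta^2}\big)D_t(\eta,\eta')\,d\eta\,d\eta' .
\]
This bound does not depend on $n$, and it tends to zero with $\ep$ by Lemma \ref{lem:D}. Since $L_{t,\ep}(\lambda)\to L_t(\lambda)$ almost surely, (A1) follows.

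\subsection{Proof of (A2)}
Lemma \ref{lem:moment} with two factors, followed by Lemma \ref{lem:D}, gives
\[
\E\bigg[\Big|\int_0^tV_r(\xi)\,dr\Big|^2\bigg]\le CD_t(\xi,\xi)\le C|\xi|^{-\frac1H}.
\]
By Minkowski's inequality, $\langle M^{(n)},W\rangle_t=\int_0^tG^{(n)}_rdr$ has $L^2(\Omega)$ norm at most $C\delta_n$, which tends to zero. This proves (A2) and Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:main2}}\label{sec:main2}

We have $|\E[I_t(\xi)\overline{I_t(\xi')}]|\le D_t(\xi,\xi')$. So, for every $h\in L^1(\R)$,
\begin{equation}\label{eq:h}
\E\bigg[\Big|\int_\R h(\xi)e^{-\ii\xi\lambda}I_t(\xi)\,d\xi\Big|^2\bigg]\le\int_{\R^2}|h(\xi)h(\xi')|D_t(\xi,\xi')\,d\xi\,d\xi' .
\end{equation}
By Lemma \ref{lem:D}, $|\xi\xi'|D_t(\xi,\xi')$ is integrable. Taking $h(\xi)=\xi(e^{-\frac12\ep\xi^2}-e^{-\frac12\ep'\xi^2})$ shows that $\partial_\lambda L_{t,\ep}(\lambda)$ is Cauchy in $L^2(\Omega)$ as $\ep\to0$. Hence $L'_t(\lambda)$ exists.

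Let $\Delta_n$ be the difference between the two sides in Theorem \ref{thm:main2}, and put $h_n(\xi):=n^H\varphi_f(n^{-H}\xi)+\ii\mu_f\xi$. By \eqref{eq:first} and \eqref{eq:Leps}, $\Delta_n$ is the limit in probability, as $\ep\to0$, of
\[
\frac1{2\pi}\int_\R h_n(\xi)\,e^{-\frac12\ep\xi^2-\ii\xi\lambda}I_t(\xi)\,d\xi .
\]
Fatou's lemma and \eqref{eq:h} give
\[
\E[\Delta_n^2]\le\int_{\R^2}|h_n(\xi)h_n(\xi')|D_t(\xi,\xi')\,d\xi\,d\xi' .
\]
By \eqref{eq:phi}, $|h_n(\xi)|\le C|\xi|$ and $h_n\to0$ pointwise. We conclude by dominated convergence. \qed

\section{Technical lemmas}\label{sec:lemmas}

The first two lemmas concern the process $V$ of \eqref{eq:UV} and hold for every $H\in(0,1)$.

\begin{Lemma}\label{lem:moment}
Let $p\le4$, $r_1,\dots,r_p\ge0$ and $\xi_1,\dots,\xi_p\ne0$. Then
\[
\bigg|\E\bigg[\prod_{j=1}^pV_{r_j}(\xi_j)\bigg]\bigg|\le C\exp\bigg(-\frac\kappa{32}\Var\Big[\sum_{j=1}^p\xi_jB_{r_j}\Big]\bigg),
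\]
where $C$ depends only on $H$.
\end{Lemma}

\begin{proof}
For $u_1,\dots,u_p>0$, put $X:=\sum_j\xi_jB_{r_j}$, $R:=\sum_j\xi_jY_{r_j}(u_j)$ and $S:=\sum_j\xi_j^2u_j^{2H}$. By \eqref{eq:varY}, $\Var[R]\le4S$, so that $\Var[X]\le2\Var[X+R]+8S$. As $\kappa\le1$, this implies $\frac\kappa{32}\Var[X]\le\frac12\Var[X+R]+\frac\kappa4S$. The variable $X+R$ is centered Gaussian, and therefore
\[
\E\bigg[\prod_{j=1}^p\Ec_{r_j}(\xi_j,u_j)\bigg]=e^{-\frac12\Var[X+R]-\frac\kappa2S}\le e^{-\frac\kappa{32}\Var[X]}\prod_{j=1}^pe^{-\frac\kappa4\xi_j^2u_j^{2H}} .
\]
Multiply by $\prod_j|\xi_j|^{1+\frac1{2H}}k(u_j)$ and integrate in $u_1,\dots,u_p$. The lemma follows, because $|\xi|^{1+\frac1{2H}}\int_0^\infty k(u)e^{-\frac\kappa4\xi^2u^{2H}}du$ is finite and does not depend on $\xi$.
\end{proof}

\begin{Lemma}\label{lem:ergodic}
Let $J_t$ be as in \eqref{eq:QJ}. For all $t>0$ and $\eta\in\R$, we have $J_t(\xi,\eta)\to\gamma_HI_t(\eta)$ in $L^2(\Omega)$ as $|\xi|\to\infty$.
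\end{Lemma}

\begin{proof}
Conjugation changes $(\xi,\eta)$ into $(-\xi,-\eta)$, so it suffices to let $\xi\to+\infty$. Put $\Theta_r(\xi):=e^{-\ii\xi B_r}V_r(\xi)$. By \eqref{eq:UV}, this is a bounded functional of $Y_r(\cdot)$, so $r\mapsto\Theta_r(\cdot)$ is stationary and ergodic. For $\xi>0$, \eqref{eq:scaleY} with $c=\xi^{1/H}$ and the substitution $u\to u/c$ give
\begin{equation}\label{eq:scale}
\{\Theta_r(\xi\zeta)\ ;\ r\ge0,\ \zeta\ne0\}\overset{\rm law}{=}\{\Theta_{r\xi^{1/H}}(\zeta)\ ;\ r\ge0,\ \zeta\ne0\}.
\end{equation}
Set $\gamma:=\E[|\Theta_0(1)|^2]$ and write
\begin{align*}
J_t(\xi,\eta)-\gamma I_t(\eta)&=\int_0^te^{\ii\eta B_r}\big(\Theta_r(\xi+\eta)-\Theta_r(\xi)\big)\overline{\Theta_r(\xi)}\,dr\\
&\quad+\int_0^te^{\ii\eta B_r}\big(|\Theta_r(\xi)|^2-\gamma\big)\,dr .
\end{align*}
By \eqref{eq:scale} and stationarity, the first integral has $L^2(\Omega)$ norm at most $C\|\Theta_0(1+\eta/\xi)-\Theta_0(1)\|_{L^2(\Omega)}$. This tends to zero, as $\Theta_0$ is bounded and continuous at $1$. In the second integral, divide $[0,t]$ into $N$ equal intervals and freeze $e^{\ii\eta B_r}$ at the left endpoint of each. Again by \eqref{eq:scale} and stationarity, its $L^2(\Omega)$ norm is at most
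\[
C|\eta|N^{-H}+t\,\bigg\|\frac1\tau\int_0^\tau|\Theta_r(1)|^2dr-\gamma\bigg\|_{L^2(\Omega)},\qquad\tau:=\frac{t\,\xi^{1/H}}N .
\]
By the mean ergodic theorem, this tends to zero when we let $\xi\to\infty$ and then $N\to\infty$.

It remains to see that $\gamma=\gamma_H$. By It\^o's isometry, $\E[|\int_0^TV_r(1)dW_r|^2]=\gamma T$. By \eqref{eq:mode} and \eqref{eq:bounds}, this stochastic integral differs from $I_T(1)$ by a term bounded uniformly in $T$. Hence
\[
\gamma=\lim_{T\to\infty}\frac1T\E[|I_T(1)|^2]=\lim_{T\to\infty}\frac1T\int_{[0,T]^2}e^{-\frac12|s-s'|^{2H}}ds\,ds'=\gamma_H .\qedhere
\]
\end{proof}

The next lemma is deterministic. It is the only step that treats the critical case separately.

\begin{Lemma}\label{lem:multiplier}
Let $\frac13\le H<1$ and $f\in\Xi_1$, and let $a_n$ be given by \eqref{eq:wa}. For every $\eta\in\R$,
\[
\lim_{n\to\infty}\frac{\gamma_H}{2\pi}\int_\R a_n(\xi+\eta)\overline{a_n(\xi)}\,d\xi=\Ac_H[f,f].
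\]
\end{Lemma}

\begin{proof}
\emph{Case $H>\frac13$.} By \eqref{eq:phi}, the function $\psi(\xi):=\varphi_f(\xi)|\xi|^{-\frac1{2H}}$ belongs to $L^2(\R)$, so $\psi_n(\xi):=\psi(\xi)\Indi{|\xi|\ge n^{-H}}$ converges to $\psi$ in $L^2(\R)$. After the substitution $\xi\to n^H\xi$, the integral equals $\int_\R\psi_n(\xi+n^{-H}\eta)\overline{\psi_n(\xi)}\,d\xi$. It tends to $\|\psi\|^2_{L^2(\R)}$, by the continuity of translations in $L^2(\R)$.

\smallskip
\noindent\emph{Case $H=\frac13$.} Put $\wt a_n(\xi):=-\ii\mu_f(\log n)^{-\frac12}\,\xi|\xi|^{-\frac32}\Indi{1\le|\xi|\le n^{1/3}}$. The same substitution gives
\[
\|a_n-\wt a_n\|_{L^2(\R)}^2=\frac1{\log n}\int_{|\xi|\ge n^{-1/3}}\big|\varphi_f(\xi)+\ii\mu_f\xi\Indi{|\xi|\le1}\big|^2\frac{d\xi}{|\xi|^3}.
\]
This tends to zero, since by \eqref{eq:phi} the integrand is $o(1/|\xi|)$ at the origin and integrable away from it. For fixed $\eta$, we have $(\xi+\eta)|\xi+\eta|^{-\frac32}\,\xi|\xi|^{-\frac32}=|\xi|^{-1}+O(\xi^{-2})$ as $|\xi|\to\infty$. Therefore
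\[
\int_\R\wt a_n(\xi+\eta)\overline{\wt a_n(\xi)}\,d\xi=\frac{\mu_f^2}{\log n}\Big(\frac23\log n+O(1)\Big)\to\frac23\mu_f^2 .
\]
In particular $\{\wt a_n\}$ is bounded in $L^2(\R)$, and the same limit holds for $a_n$. Finally, $\gamma_{1/3}=3\int_\R x^2e^{-x^2/2}dx=3\sqrt{2\pi}$, so that $\frac{\gamma_{1/3}}{2\pi}\cdot\frac23=\sqrt{2/\pi}$.
\end{proof}

The last lemma is not used in the proofs. It translates \eqref{eq:A} into the notation of \cite{JNNP}, where $c_H$ and $\kappa$ are called $\beta_{H,1}$ and $\beta_{H,2}$. Define
\begin{align*}
\beta_{H,3}(s_1,s_2)&:=\Var[Y_0(s_1)-Y_0(s_2)]=c_H^2\int_0^\infty\big((a+s_1)^{H-\frac12}-(a+s_2)^{H-\frac12}\big)^2da,\\
v(s_1,s_2)&:=\kappa(s_1^{2H}+s_2^{2H})+\beta_{H,3}(s_1,s_2).
\end{align*}

\begin{Lemma}\label{lem:constants}
Let $f,g\in\Xi_1$. If $H>\frac13$, then
\begin{equation}\label{eq:Abig}
\Ac_H[f,g]=\frac{c_H^2}{2\pi}\int_{\R_+^2}\int_\R\eta^2\varphi_f(\eta)\overline{\varphi_g(\eta)}\,(s_1s_2)^{H-\frac12}e^{-\frac12v(s_1,s_2)\eta^2}d\eta\,ds_1\,ds_2 .
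\end{equation}
If $H=\frac13$, then
\begin{equation}\label{eq:Acrit}
\Ac_H[f,g]=\frac{6c_H^2}{\sqrt{2\pi}}\,\mu_f\,\mu_g\int_0^1s^{-\frac16}v(1,s)^{-\frac52}ds .
\end{equation}
\end{Lemma}

\begin{proof}
The proof of Lemma \ref{lem:ergodic} shows that $\E[|V_0(\eta)|^2]=\gamma_H$ for all $\eta\ne0$. Computing this expectation from \eqref{eq:UV} gives
\begin{equation}\label{eq:gamma}
\gamma_H|\eta|^{-\frac1H}=c_H^2\eta^2\int_{\R_+^2}(s_1s_2)^{H-\frac12}e^{-\frac12v(s_1,s_2)\eta^2}ds_1\,ds_2 ,
\end{equation}
and \eqref{eq:Abig} follows by Fubini's theorem. For $H=\frac13$, take $\eta=1$ in \eqref{eq:gamma}. The function $v$ is symmetric and homogeneous of degree $\frac23$, so the substitution $(s_1,s_2)=(x^3,sx^3)$ yields
\[
3\sqrt{2\pi}=6c_H^2\int_0^1s^{-\frac16}\int_0^\infty x^4e^{-\frac12v(1,s)x^2}dx\,ds=9\sqrt{2\pi}\,c_H^2\int_0^1s^{-\frac16}v(1,s)^{-\frac52}ds .
\]
Thus the right-hand side of \eqref{eq:Acrit} equals $\sqrt{2/\pi}\,\mu_f\mu_g$.
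\end{proof}

\begin{Remark}\label{rem:misprints}
Formulas \eqref{eq:Abig} and \eqref{eq:Acrit} are those of the arXiv version of \cite{JNNP}, after three corrections of prefactors.
\begin{enumerate}
\item[(i)] For $H>\frac13$, the factor $\frac1\pi$ printed there should be $-\frac1{2\pi}$. The kernel $\mathcal B_\eta[f,g]$ of \cite{JNNP} equals $-\overline{\varphi_f(\eta)}\varphi_g(\eta)$, so the printed formula would give a negative variance.
\item[(ii)] For $H=\frac13$, the factor $6/\sqrt\pi$ should be $6/\sqrt{2\pi}$.
\item[(iii)] The constant in front of the integral defining $\beta_{H,3}$ should be $\beta_{H,1}^2$ for every $H$. The printed constant has this value only for $H>\frac12$.
\end{enumerate}
\end{Remark}

\end{document}
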